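\documentclass[11pt,reqno]{amsart}

\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\divv}{\operatorname{div}_v}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathscr K}
\newcommand{\A}{\mathscr A}
\newcommand{\M}{\mathcal M^q_{\mathscr K}}
\newcommand{\W}{\mathbb W_{\mathscr K}}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
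\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Kinetic equations with Morrey drift by one covering argument]
{Kinetic Fokker--Planck equations and SDEs with critical Morrey drifts: a proof by one covering argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jabir, Kinzebulatov and Yue on well-posedness of the kinetic Fokker--Planck equation with drift in $L^\infty+\M$. Its hard part, the kinetic Adams inequality, is obtained by averaging over balls whose radius is inversely proportional to the size of the drift at the center. This takes only Vitali's covering lemma and the inequalities of Chebyshev and Minkowski. We also recover their theorems on the backward equation and on the kinetic SDE, the latter under fewer assumptions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

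\section{Introduction}

\subsection{Brief overview of the paper}
The phase-space density of a particle driven by a force $-b$ and by white noise is governed by the equation
\begin{equation}\label{eq:forward}
 (\lambda+\K)\eta-\divv(b\eta)=f\quad\text{in }\R^{1+2d},
 \qquad \K:=\partial_t+v\cdot\nabla_x-\Delta_v,
\end{equation}
where $d\ge2$ and $\lambda>0$. The particle itself follows the system
\begin{equation}\label{eq:sde}
 dX_t=V_t\,dt,\qquad dV_t=-b(t,X_t,V_t)\,dt+\sqrt2\,dW_t .
\end{equation}
The operator $\K$ scales under $D_r(t,x,v):=(r^2t,r^3x,rv)$. The associated balls $B_r(\zeta)$, defined in Section~\ref{sec:geometry}, have volume $c_dr^Q$ with $Q:=4d+2$. For $q>1$, the critical Morrey class $\M$ consists of the Borel functions with
\begin{equation}\label{eq:morrey}
 \norm g_{\M}:=\sup_{\zeta\in\R^{1+2d},\,r>0}
 r\Bigl(\frac1{|B_r(\zeta)|}\int_{B_r(\zeta)}|g|^q\Bigr)^{1/q}<\infty .
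\end{equation}
Throughout, $b:\R^{1+2d}\to\R^d$ is a Borel vector field such that
\begin{equation}\label{eq:HK}
 b=b_{\mathrm s}+b_{\mathrm b},\qquad b_{\mathrm s}\in\M\ \text{ for some }q>1,\qquad b_{\mathrm b}\in L^\infty.
 \tag{$\mathrm H_{\K}$}
\end{equation}
Jabir, Kinzebulatov and Yue \cite[Theorem 3.3]{JKY} proved that \eqref{eq:forward} is well posed in a scale of kinetic Bessel spaces when $\norm{b_{\mathrm s}}_{\M}$ is small and $\lambda$ is large. Our purpose is to give a simpler proof of this theorem.

\subsection*{Examples}
The class $\M$ contains $|t|^{-1/2}$ if $q<2$, $|v|^{-1}$ if $q<d$, and $|x|^{-1/3}$ if $q<3d$. See \cite{JKY} for these and for many-particle examples, and for a drift of large Morrey norm for which \eqref{eq:sde} has no weak solution.

\subsection{Main contributions of the paper}
Theorem~\ref{thm:main} contains all three parts of \cite[Theorem 3.3]{JKY}, for all $1<p<\infty$ and $q>1$. Its difficulty lies in the kinetic Adams inequality
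\begin{equation}\label{eq:adams}
 \norm{\,|g|^{1/p}I_{1/p}f}_p\le C_{d,p,q}\norm g_{\M}^{1/p}\norm f_p ,
\end{equation}
where $I_\gamma$ is the kinetic Riesz potential. The proof of \eqref{eq:adams} in \cite[Section 5]{JKY} uses the maximal theorem in Lebesgue and in Morrey spaces, the Coifman--Rochberg theorem on $A_1$ weights, two applications of a Hedberg-type inequality, and a duality and absorption argument for truncated potentials. We replace all of this by Lemma~\ref{lem:average}, whose proof is about as long as that of the maximal theorem alone, and a change of variable. We also do without the kinetic Sobolev embedding theorem, since one Gaussian integral handles point sources.

The proof of Theorem~\ref{thm:main} quotes two classical results, each stated where it is used. One is Vitali's covering lemma. The other is H\"ormander's theorem, which serves, as in \cite{JKY}, only to show that solutions with smooth data are smooth. No result of \cite{JKY} is used.

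The proof of the main theorem ends in Section~\ref{sec:forward}. The last two sections derive the other well-posedness theorems of \cite{JKY}. For the SDE we need smallness at one exponent instead of two, and no weighted smallness condition.

\subsection{Our approach}
1.~The potential $I_\gamma f(\zeta)$ is a multiple of the integral of the averages of $|f|$ over $B_r(\zeta)$ against $r^{\gamma}\,dr/r$. A critical weight $g\ge0$ scales as an inverse length, so we substitute $r=m/g(\zeta)$. This absorbs the weight:
\[
 g^\gamma I_\gamma f=c\int_0^\infty m^\gamma\,\mathsf T_mf\,\frac{dm}m,
 \qquad \mathsf T_mf(\zeta):=\text{the average of $|f|$ over }B_{m/g(\zeta)}(\zeta).
\]
Suppose $\norm g_{\M}\le1$. In a ball of radius $R$, the points whose averaging radius is at most $R$ fill at most a fraction $m^{-q}$ of the volume. Vitali's lemma turns this into the bound $C\min\{1,m^{-q/p}\}$ for $\mathsf T_m$ on $L^p$. For $\gamma=1/p$ the resulting integral in $m$ converges because $q>1$.

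2.~The passage from \eqref{eq:adams} to \eqref{eq:forward} is a Neumann series for a product of two fractional operators. We keep this step from \cite{JKY}. It originates in the work of Kinzebulatov \cite{K1,K2}.

3.~For the SDE, we show that a Krylov bound places the occupation measure in the uniqueness class of the forward equation. Weak uniqueness and the Markov property then follow as in the resolvent method of Stroock and Varadhan \cite{SV}. A renewal inequality in the spirit of Khasminskii \cite{Kh} replaces the weighted estimates of \cite[Section 9]{JKY}.

\subsection{Literature on Adams-type inequalities and Morrey drifts}
In Euclidean space, inequalities of the form \eqref{eq:adams} go back to Fefferman and Phong \cite{F} and Adams \cite[Theorem 7.3]{Ad}; see also Kerman and Sawyer \cite{KS}. The proof through $A_1$ majorants is due to Chiarenza and Frasca \cite{CF}. Krylov \cite{Kr1,Kr2} adapted it to parabolic and fractional potentials, and this is the method of \cite{K2,JKY}. On spaces of homogeneous type, more general two-weight theorems were proved with dyadic cubes by Sawyer and Wheeden \cite{SW} and by P\'erez and Wheeden \cite{PW}. Lemari\'e-Rieusset \cite{L} has another argument for $p=2$. Thus we claim no novelty for the inequality itself.

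The ingredients of our argument are classical too. Letting a radius depend on the point is Hedberg's device \cite{Hed}. Lemma~\ref{lem:average} is a Carleson embedding for a measure carried by the graph of $m/g$, and its proof is the covering argument familiar from \cite{Ho2,FS}. The closest recent work that we know is that of Mihula, Pick and Spector \cite{MPS}. They obtain a Lorentz-space trace inequality from a Hedberg-type inequality and Sawyer's weighted bound \cite{Sa} for the fractional maximal operator. Those two tools and the maximal theorem can also be combined to give \eqref{eq:adams}. The substitution $r=m/g$ lets one elementary lemma do the work of all three. We have not seen it used in this way.

For non-degenerate SDEs with Morrey drift, approximation by truncated drifts and uniqueness under a drift-weighted Krylov bound alone both appear in \cite{K2}.

\subsection*{Notations}
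Points of $\R^{1+2d}$ are $\zeta=(t,x,v)=(t,z)$ and $\xi=(s,y,w)$. The norm of $L^p=L^p(\R^{1+2d})$ is $\norm\cdot_p$, the operator norm on it is $\norm\cdot_{p\to p}$, and $p'=p/(p-1)$. We write $\cS$ for the Schwartz space, $\cS'$ for its dual, and $C_\infty$ for the continuous functions vanishing at infinity. For $a>0$ we put $b^a:=b|b|^{a-1}$, with value $0$ where $b=0$. The number $\lambda>0$ is fixed, and
\[
 \A:=\lambda+\K,\qquad \A^*=\lambda-\partial_t-v\cdot\nabla_x-\Delta_v .
\]

\section{Kinetic geometry and kinetic Bessel potentials}\label{sec:geometry}

\subsection{The kinetic group}
We use the group law
\[
 \zeta\circ\xi=(t+s,\,x+y+sv,\,v+w),\qquad
 \xi^{-1}\circ\zeta=(t-s,\,x-y-(t-s)w,\,v-w).
\]
Translations on either side and inversion preserve Lebesgue measure, and each $D_r$ is an automorphism with Jacobian $r^Q$. Put
\[
 \tilde x:=x-\tfrac12tv,\qquad |\zeta|_{\K}:=\max\{|t|^{1/2},|\tilde x|^{1/3},|v|\}.
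\]
In the coordinates $(t,\tilde x,v)$, inversion is a change of sign, and the middle coordinate of $\zeta\circ\xi$ is $\tilde x+\tilde y+\frac12(sv-tw)$. If $a=|\zeta|_{\K}$ and $c=|\xi|_{\K}$, this vector has length at most $a^3+c^3+\frac12(ac^2+a^2c)\le(a+c)^3$. Therefore
\[
 \varrho(\zeta,\xi):=|\xi^{-1}\circ\zeta|_{\K}
\]
is a left-invariant metric. Its open balls are $B_r(\zeta)=\zeta\circ D_rB_1(0)$, of volume $c_dr^Q$.

The cylinders and balls of \cite{JKY} also have the form $\zeta\circ D_rO$ for a fixed bounded open set $O$. Such a set contains one of our balls and lies in another. So the Morrey norms of \cite{JKY} agree with \eqref{eq:morrey} up to factors depending on $d$.

\subsection{The kinetic Gaussian kernel}
Let $W$ be a Brownian motion in $\R^d$. The semigroup generated by $-\K$ is
\begin{equation}\label{eq:semigroup}
 \mathsf P_\tau f(t,x,v)=\E f\Bigl(t-\tau,\ x-\tau v-\sqrt2\int_0^\tau W_u\,du,\ v+\sqrt2\,W_\tau\Bigr).
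\end{equation}
Its adjoint is given by the same formula with plus signs throughout. The Gaussian vectors $W_\tau$ and $\int_0^\tau W_u\,du-\frac\tau2W_\tau$ are independent, with covariances $\tau I$ and $\frac{\tau^3}{12}I$. Hence, for $a>0$,
\begin{equation}\label{eq:power}
 \A^{-a}f(\zeta):=\frac1{\Gamma(a)}\int_0^\infty\tau^{a-1}e^{-\lambda\tau}\mathsf P_\tau f(\zeta)\,d\tau
 =\int k_a(\xi^{-1}\circ\zeta)f(\xi)\,d\xi,
\end{equation}
where
\[
 k_a(\zeta)=\one_{\{t>0\}}\frac{t^{a-1}e^{-\lambda t}}{\Gamma(a)}
 \Bigl(\frac{\sqrt3}{2\pi t^2}\Bigr)^d\exp\Bigl(-\frac{|v|^2}{4t}-\frac{3|\tilde x|^2}{t^3}\Bigr).
\]
The operator $(\A^*)^{-a}$ has the transposed kernel. For $0<\gamma<Q$, the Riesz potential is
\[
 I_\gamma f(\zeta):=\int\varrho(\zeta,\xi)^{\gamma-Q}|f(\xi)|\,d\xi .
\]

\begin{proposition}[Kernel bounds]\label{prop:kernels}
Let $0<\gamma<Q$ and $1<p<\infty$, and let $S_\gamma$ be any of the operators
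\[
 \A^{-\gamma/2},\qquad(\A^*)^{-\gamma/2},\qquad
 \nabla_v\A^{-(1+\gamma)/2},\qquad\nabla_v(\A^*)^{-(1+\gamma)/2}.
\]
Then, for $f\in L^p$,
\[
 |S_\gamma f|\le C_{d,\gamma}I_\gamma f\quad\text{a.e.},\qquad
 \norm{S_\gamma f}_p\le C_{d,\gamma}\lambda^{-\gamma/2}\norm f_p .
\]
Moreover, $k_{\gamma/2}\in L^p$ if $p(Q-\gamma)<Q$.
\end{proposition}

\begin{proof}
The gradients of $k_a(\xi^{-1}\circ\zeta)$ in $v$ and in $w$ are the values at $\xi^{-1}\circ\zeta$ of
\[
 \nabla_vk_a=\Bigl(\frac{3\tilde x}{t^2}-\frac v{2t}\Bigr)k_a
 \quad\text{and}\quad
 -(\nabla_v+t\nabla_x)k_a=\Bigl(\frac{3\tilde x}{t^2}+\frac v{2t}\Bigr)k_a .
\]
The Gaussian absorbs powers of $|v|/t^{1/2}$ and $|\tilde x|/t^{3/2}$. So the kernel of $S_\gamma$, or its transpose, is bounded in absolute value by $C_{d,\gamma}N(\xi^{-1}\circ\zeta)$, where
\[
 N(\zeta):=\one_{\{t>0\}}\,t^{(\gamma-Q)/2}e^{-\lambda t}\exp\Bigl(-\frac{|v|^2}{8t}-\frac{|\tilde x|^2}{t^3}\Bigr).
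\]
The last exponential also absorbs $(|\zeta|_{\K}/t^{1/2})^{Q-\gamma}$. Thus $N(\zeta)\le C_{d,\gamma}|\zeta|_{\K}^{\gamma-Q}$, which is the first bound. Integrating in $(\tilde x,v)$, we get for $r\ge1$
\[
 \int N^r=C_{d,r}\int_0^\infty t^{(Q-r(Q-\gamma))/2}e^{-r\lambda t}\,\frac{dt}t .
\]
For $r=1$ this is $C_{d,\gamma}\lambda^{-\gamma/2}$, and Young's inequality gives the second bound. The case $r=p$ gives the last assertion.
\end{proof}

\subsection{Kinetic Bessel-potential spaces}
The operators \eqref{eq:power} extend to a group $\{\A^a\}_{a\in\R}$ of automorphisms of $\cS$ and of $\cS'$, with $\A^1=\A$. This routine fact is checked in Appendix~\ref{app:powers}. For $\gamma\in\R$ and $1<p<\infty$, let
\[
 \W^{\gamma,p}:=\{u\in\cS':\A^{\gamma/2}u\in L^p\},\qquad
 \norm u_{\W^{\gamma,p}}:=\norm{\A^{\gamma/2}u}_p .
\]
These spaces are complete and contain $\cS$ densely. They therefore coincide with the spaces of \cite{JKY}, which for $\gamma<0$ are defined by completion.

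\begin{corollary}[Measures as sources]\label{cor:measures}
Let $1<p<(Q-1)/(Q-2)$ and $a=1-1/(2p)$. Every finite measure $\nu$ on $\R^{1+2d}$ lies in $\W^{-1-1/p',p}$, with norm at most $\norm{k_a}_p\,|\nu|(\R^{1+2d})$. The operators $\A^{-a}$ and $(\A^*)^{-a}$ are bounded from $L^{p'}$ to $C_\infty(\R^{1+2d})$.
\end{corollary}

\begin{proof}
Here $2a=1+1/p'$ and $p(Q-2a)=p(Q-2)+1<Q$, so $k_a\in L^p$. The first claim is Minkowski's inequality for $\A^{-a}\nu=\int k_a(\xi^{-1}\circ\cdot)\,\nu(d\xi)$. By H\"older's inequality, the two operators are bounded from $L^{p'}$ to the bounded functions. They map the dense subspace $\cS$ into $\cS\subset C_\infty$.
\end{proof}

\section{Main results}\label{sec:results}

\subsection{Duhamel blocks and the smallness condition}
Following \cite{JKY}, for $1<p<\infty$ we set
\[
 H_p(b)h:=|b|^{1/p}\A^{-1/(2p)}h,\qquad
 G_p(b)h:=-\A^{-(1-1/(2p))}\divv(b^{1/p'}h).
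\]
We prove in Proposition~\ref{prop:rellich} that these formulas make sense for all $h\in L^p$, and that
\begin{equation}\label{eq:block-bounds}
 \norm{H_p(b)}_{p\to p}\le\beta_p(b),\qquad \norm{G_p(b)}_{p\to p}\le\beta_{p'}(b),
\end{equation}
where
\[
 \beta_p(b):=C_{d,p,q}\norm{b_{\mathrm s}}_{\M}^{1/p}+C_{d,p}\lambda^{-1/(2p)}\norm{b_{\mathrm b}}_\infty^{1/p}.
\]
Our smallness condition is
\begin{equation}\label{eq:small}
 \vartheta_p(b):=\norm{G_p(b)}_{p\to p}\norm{H_p(b)}_{p\to p}<1 .
\end{equation}
By \eqref{eq:block-bounds}, there is $c_{d,p,q}>0$ such that \eqref{eq:small} holds for all large $\lambda$ once $\norm{b_{\mathrm s}}_{\M}<c_{d,p,q}$. The condition $(\mathrm H_{\mathrm s,p})$ of \cite{JKY} asks that a product of upper bounds for the same two norms be less than one. It thus implies \eqref{eq:small}, whichever valid constants are used in those bounds.

\subsection{Regularization of the drift}

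\begin{definition}\label{def:admissible}
Bounded smooth vector fields $b_n$ form an \emph{admissible regularization} of $b$ if $\sup_n\vartheta_p(b_n)<1$, and $H_p(b_n)\to H_p(b)$ and $G_p(b_n)\to G_p(b)$ strongly on $L^p$.
\end{definition}

Every sequence admissible in the sense of \cite[Definition 3.1]{JKY} has these properties. Remark~\ref{rem:regularization} constructs one.

\subsection{Forward and backward Kolmogorov equations}

\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{eq:forward} is a function $\eta\in\W^{1/p,p}$ that satisfies the equation in $\cS'$, that is,
\begin{equation}\label{eq:weak}
 \int\eta\,(\A^*\varphi+b\cdot\nabla_v\varphi)=\pair f\varphi,\qquad\varphi\in\cS .
\end{equation}
Let $\zeta_0=(t_0,z_0)$. A function $\eta$ on $\{t>t_0\}$ is a weak solution of the Cauchy problem
\begin{equation}\label{eq:cauchy}
 \A\eta-\divv(b\eta)=0\quad\text{for }t>t_0,\qquad\eta|_{t=t_0}=\delta_{z_0},
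\end{equation}
if the integral in \eqref{eq:weak}, taken over $\{t>t_0\}$, equals $\varphi(\zeta_0)$ for every $\varphi\in\cS$.
\end{definition}

\begin{theorem}[Forward equation]\label{thm:main}
Let $1<p<\infty$, and assume \eqref{eq:HK} and \eqref{eq:small}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $f\in\W^{-1-1/p',p}$, equation \eqref{eq:forward} has exactly one weak solution $\eta\in\W^{1/p,p}$. It is given by
\begin{equation}\label{eq:representation}
 \eta=\A^{-1/(2p)}\bigl(I+G_p(b)H_p(b)\bigr)^{-1}\A^{-(1-1/(2p))}f,
\end{equation}
and it satisfies
\[
 \norm\eta_{\W^{1/p,p}}\le\frac1{1-\vartheta_p(b)}\,\norm f_{\W^{-1-1/p',p}} .
\]
\item Let $\{b_n\}$ be an admissible regularization, and define $\eta_n$ by \eqref{eq:representation} with $b_n$ for $b$. Then $\eta_n\to\eta$ in $\W^{1/p,p}$, so the limit is the same for all such $\{b_n\}$. If $f\in C_c^\infty$, then $\eta_n$ is a classical solution of $\A\eta_n-\divv(b_n\eta_n)=f$.
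\item Suppose that $p<\frac{Q-1}{Q-2}=\frac{4d+1}{4d}$. For each $\zeta_0$, problem \eqref{eq:cauchy} has exactly one weak solution whose zero extension lies in $\W^{1/p,p}$. This extension is the forward fundamental solution $\eta_{\zeta_0}$, that is, the solution in \textup{(i)} with $f=\delta_{\zeta_0}$. The convergence in \textup{(ii)} holds for it.
\end{enumerate}
\end{theorem}

The blocks for the backward equation are
\[
 R_p(b)h:=|b|^{1/p}\nabla_v\A^{-1/2-1/(2p)}h,\qquad
 Q_p(b)F:=\A^{-1/(2p')}(b^{1/p'}\cdot F).
\]
The next statement is \cite[Theorem 3.6]{JKY}.

\begin{theorem}[Backward equation]\label{thm:backward}
Let $1<p<\infty$, and assume \eqref{eq:HK} and $\norm{Q_p(b)}_{p\to p}\norm{R_p(b)}_{p\to p}<1$. For each $f\in\W^{-1/p',p}$, exactly one $u\in\W^{1+1/p,p}$ solves $\A u+b\cdot\nabla_vu=f$ in $\cS'$, namely
\[
 u=\A^{-1/2-1/(2p)}\bigl(I+Q_p(b)R_p(b)\bigr)^{-1}\A^{-1/(2p')}f .
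\]
If $p>Q-1$, then $u\in C_\infty(\R^{1+2d})$.
\end{theorem}

\subsection{Weak solutions of the kinetic SDE}
Let $Z=(X,V)$ be the canonical process on $C([s,T],\R^{2d})$, with its augmented filtration $\mathcal F_t$. A \emph{weak solution} of \eqref{eq:sde} from $(s,z)$ is a law under which $Z_s=z$, $\E\int_s^T|b(t,Z_t)|\,dt<\infty$, and \eqref{eq:sde} holds for an $\mathcal F_t$-Brownian motion $W$.

\begin{theorem}[Kinetic SDE]\label{thm:sde}
Assume \eqref{eq:HK}, and let $p>Q-1$ satisfy $\vartheta_{p'}(b)<1$. Let $T>0$, and let $\varepsilon>0$ be such that
\begin{equation}\label{eq:eps}
 \sup_\zeta\int_{B_1(\zeta)}|b|^{1+p\varepsilon}<\infty ;
\end{equation}
any $\varepsilon\le(q-1)/p$ will do. Then the following hold for all $(s,z)\in[0,T]\times\R^{2d}$, with $C_T$ independent of $(s,z)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a weak solution $\PP_{s,z}$ such that, for all Borel $F$,
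\begin{align}
 \E_{s,z}\int_s^T|b(t,Z_t)|^{1+\varepsilon}dt&\le C_T,\label{eq:moment}\\
 \E_{s,z}\int_s^T|F(t,Z_t)|\,dt&\le C_T\norm{\one_{[s,T]}F}_p,\label{eq:krylov1}\\
 \E_{s,z}\int_s^T|(bF)(t,Z_t)|\,dt&\le C_T\norm{\one_{[s,T]}|b|^{1/p}F}_p .\label{eq:krylov2}
\end{align}
In particular, $\E_{s,z}\int_u^{u+\delta}|b(t,Z_t)|\,dt\le(C_T\delta^\varepsilon)^{1/(1+\varepsilon)}$ if $[u,u+\delta]\subset[s,T]$.
\item The family $\{\PP_{s,z}\}$ is strong Markov, and $P^{s,t}g(z):=\E_{s,z}g(Z_t)$ defines a conservative Feller propagator on $C_\infty(\R^{2d})$ that is strongly continuous in $(s,t)$.
\item Any weak solution from $(s,z)$ that satisfies \eqref{eq:krylov2} with some constant equals $\PP_{s,z}$.
\item On $(s,T)\times\R^{2d}$, the measure $e^{-\lambda(t-s)}\PP_{s,z}(Z_t\in\cdot)\,dt$ has density $\eta_{(s,z)}$. Here the fundamental solution may be built at any exponent allowed in Theorem~\ref{thm:main}\textup{(iii)}, for instance at $p'$.
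\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorems 3.9 and 3.10]{JKY}. Both assume, among other things, that $\norm{\widehat Q_p}_{p\to p}\norm{\widehat R_p}_{p\to p}<1$, where the hat means that $\A$ is replaced by $\A^*$. Pointwise, $|\widehat Q_p^{\,*}h|=|H_{p'}(b)h|$ and $|G_{p'}(b)^*h|\le|\widehat R_ph|$, so this assumption gives $\vartheta_{p'}(b)<1$. The first theorem takes $b\in L^{1+p\varepsilon}$ and the second takes $\varepsilon<(q-1)/p$. In either case \eqref{eq:eps} holds.
\end{remark}

\section{The Adams and Rellich estimates via a covering argument}\label{sec:adams}

We use Vitali's covering lemma in the following form \cite[Theorem 1.2]{Hei}. \emph{A family of balls of bounded radii in a metric space has a disjoint subfamily such that each ball of the family meets a ball of the subfamily of at least half its radius.} Our balls are open subsets of $\R^{1+2d}$, so the subfamily is countable.

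Given a Borel function $g:\R^{1+2d}\to[0,\infty)$ and $m>0$, define
\[
 \mathsf T_mf(\zeta):=\frac1{|B_{r(\zeta)}(\zeta)|}\int_{B_{r(\zeta)}(\zeta)}|f|,
 \qquad r(\zeta):=\frac m{g(\zeta)},
\]
with $\mathsf T_mf(\zeta):=0$ where $g(\zeta)=0$. Averages of a locally integrable function depend continuously on the center and radius, so $\mathsf T_mf(\zeta)$ is Borel in $(m,\zeta)$.

\begin{lemma}[Averages at the scale of the weight]\label{lem:average}
If $\norm g_{\M}\le1$ and $1<p<\infty$, then
\[
 \norm{\mathsf T_mf}_p^p\le2^pp'\,3^Q\min\{1,m^{-q}\}\,\norm f_p^p .
\]
\end{lemma}

\begin{proof}
Put $\theta:=\min\{1,m^{-q}\}$. By \eqref{eq:morrey} and Chebyshev's inequality, every ball $B$ of radius $R$ satisfies
\begin{equation}\label{eq:chebyshev}
 |B\cap\{g\ge m/R\}|\le\theta|B| .
\end{equation}
Let $f\in L^1$, $\alpha>0$ and $E:=\{\mathsf T_mf>\alpha\}$. Each ball $B=B_{r(\zeta)}(\zeta)$ with $\zeta\in E$ satisfies $\alpha|B|<\int_B|f|$, so the radii are bounded. Let $B_{r_i}(\zeta_i)$ be the disjoint balls selected from this family by Vitali's lemma. For each $\zeta\in E$ there is an $i$ with $r(\zeta)\le2r_i$ and $\varrho(\zeta,\zeta_i)<3r_i$. Since $g(\zeta)=m/r(\zeta)$, it follows that
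\[
 E\subset\bigcup_i\Bigl(B_{3r_i}(\zeta_i)\cap\{g\ge m/(3r_i)\}\Bigr).
\]
Hence, by \eqref{eq:chebyshev},
\[
 |\{\mathsf T_mf>\alpha\}|\le3^Q\theta\sum_i|B_{r_i}(\zeta_i)|\le\frac{3^Q\theta}\alpha\norm f_1 .
\]
For $f\in L^p$ we have $\{\mathsf T_mf>2\alpha\}\subset\{\mathsf T_m(f\one_{\{|f|>\alpha\}})>\alpha\}$. Therefore
\[
 \norm{\mathsf T_mf}_p^p
 \le2^pp\,3^Q\theta\int_0^\infty\alpha^{p-2}\int_{\{|f|>\alpha\}}|f|\,d\zeta\,d\alpha
 =2^pp'\,3^Q\theta\,\norm f_p^p .\qedhere
\]
\end{proof}

\begin{proposition}[Kinetic Adams inequality]\label{prop:adams}
Inequality \eqref{eq:adams} holds for all $1<p<\infty$, $q>1$, $g\in\M$ and $f\in L^p$.
\end{proposition}

\begin{proof}
We may assume that $g\ge0$ and $\norm g_{\M}=1$. Let $\gamma=1/p$. From $\varrho^{\gamma-Q}=(Q-\gamma)\int_\varrho^\infty r^{\gamma-Q}\,dr/r$ and Tonelli's theorem,
\[
 I_\gamma f(\zeta)=c\int_0^\infty r^\gamma\Bigl(\frac1{|B_r(\zeta)|}\int_{B_r(\zeta)}|f|\Bigr)\frac{dr}r,
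 \qquad c:=(Q-\gamma)c_d .
\]
Where $g(\zeta)>0$, substitute $r=m/g(\zeta)$. This gives
\[
 g^{1/p}I_{1/p}f=c\int_0^\infty m^{1/p}\,\mathsf T_mf\,\frac{dm}m ,
\]
and both sides vanish where $g=0$. By Minkowski's inequality and Lemma~\ref{lem:average},
\[
 \norm{g^{1/p}I_{1/p}f}_p\le C_{d,p}\norm f_p\int_0^\infty\min\{m,m^{1-q}\}^{1/p}\,\frac{dm}m
 =C_{d,p}\,\frac{pq}{q-1}\,\norm f_p .\qedhere
\]
\end{proof}

\begin{proposition}[Rellich estimates]\label{prop:rellich}
Assume \eqref{eq:HK} and let $1<p<\infty$. Each of the four operators $S_{1/p}$ of Proposition~\ref{prop:kernels} satisfies
\begin{equation}\label{eq:rellich}
 \norm{\,|b|^{1/p}S_{1/p}}_{p\to p}\le\beta_p(b).
\end{equation}
For $h\in L^p$, the function $b^{1/p'}h$ defines a tempered distribution by an absolutely convergent integral. The bounds \eqref{eq:block-bounds} hold, and so do the same bounds for $R_p(b)$ and $Q_p(b)$, respectively.
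\end{proposition}

\begin{proof}
We have $|b|^{1/p}\le|b_{\mathrm s}|^{1/p}+\norm{b_{\mathrm b}}_\infty^{1/p}$. For the first term use the pointwise bound of Proposition~\ref{prop:kernels} and then \eqref{eq:adams}. For the second use the $L^p$ bound of that proposition. This proves \eqref{eq:rellich}, which covers $H_p(b)$ and $R_p(b)$.

The rest follows from H\"older's inequality and \eqref{eq:rellich} at the exponent $p'$. Indeed, for $\varphi\in\cS$,
\[
 \int|b|^{1/p'}|h\varphi|\le\beta_{p'}(b)\norm h_p\norm{\A^{1/(2p')}\varphi}_{p'} ,
\]
so $b^{1/p'}h$ and $G_p(b)h$ are tempered. Since $1-1/(2p)=(1+1/p')/2$,
\begin{equation}\label{eq:G-dual}
 \pair{G_p(b)h}\varphi=\int h\,b^{1/p'}\cdot\nabla_v(\A^*)^{-(1+1/p')/2}\varphi ,
\end{equation}
which is at most $\beta_{p'}(b)\norm h_p\norm\varphi_{p'}$ in absolute value. The same argument applies to $\pair{Q_p(b)F}\varphi=\int F\cdot b^{1/p'}(\A^*)^{-1/(2p')}\varphi$.
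\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:forward}

Write $H=H_p(b)$, $G=G_p(b)$ and $f_0:=\A^{-(1-1/(2p))}f$, so that $\norm{f_0}_p=\norm f_{\W^{-1-1/p',p}}$.

\smallskip
(i) The elements of $\W^{1/p,p}$ are the functions $\eta=\A^{-1/(2p)}h$ with $h\in L^p$. For these, $b\eta=b^{1/p'}Hh$, so the integral in \eqref{eq:weak} converges by Proposition~\ref{prop:rellich}. Applying the automorphism $\A^{-(1-1/(2p))}$ of $\cS'$, we see that \eqref{eq:forward} is equivalent to
\[
 h+GHh=f_0 .
\]
By \eqref{eq:small}, this equation has exactly one solution in $L^p$. It is
\begin{equation}\label{eq:neumann}
 h=\sum_{j\ge0}(-GH)^jf_0,\qquad\text{and}\qquad\norm h_p\le\frac{\norm{f_0}_p}{1-\vartheta_p(b)} .
\end{equation}

(ii) Products of strongly convergent sequences of operators converge strongly. So each term of the series \eqref{eq:neumann} for $b_n$ tends in $L^p$ to the corresponding term for $b$. The $j$th term has norm at most $(\sup_n\vartheta_p(b_n))^j\norm{f_0}_p$. Hence the sums converge, which means that $\eta_n\to\eta$ in $\W^{1/p,p}$.

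H\"ormander's theorem \cite[Theorem 1.1]{Ho1} states the following. \emph{If smooth real vector fields $X_0,\dots,X_d$ and their iterated brackets span the tangent space at every point, and $c$ is smooth, then a distribution $u$ is smooth whenever $(\sum_{j\ge1}X_j^2+X_0+c)u$ is.} Take $X_j=\partial_{v_j}$, $X_0=-\partial_t-v\cdot\nabla_x+b_n\cdot\nabla_v$ and $c=\divv b_n-\lambda$. The operator then sends $\eta_n$ to $-f$. The span condition holds because $[X_0,X_j]=\partial_{x_j}-(\partial_{v_j}b_n)\cdot\nabla_v$. Thus $\eta_n$ is smooth when $f\in C_c^\infty$, and it solves its equation classically.

\smallskip
(iii) By Corollary~\ref{cor:measures}, parts (i) and (ii) apply to $f=\delta_{\zeta_0}$, with $f_0=k_{1-1/(2p)}(\zeta_0^{-1}\circ\cdot)$. This function vanishes on $\{t<t_0\}$. That property is preserved by $\A^{-1/(2p)}$ and $H$, because $k_a=0$ for $t\le0$. It is preserved by $G$ too: if $\varphi$ is supported in $\{t<t_0\}$, so is $(\A^*)^{-a}\varphi$ in \eqref{eq:G-dual}. By \eqref{eq:neumann}, $\eta_{\zeta_0}$ vanishes on $\{t<t_0\}$, and so it solves \eqref{eq:cauchy}. Conversely, the zero extension of a solution of \eqref{eq:cauchy} satisfies \eqref{eq:weak} with $f=\delta_{\zeta_0}$. If it lies in $\W^{1/p,p}$, it equals $\eta_{\zeta_0}$ by (i). \qed

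\begin{remark}[Independence of the exponent]\label{rem:exponent}
Formula \eqref{eq:neumann} says that $\eta=\sum_j\eta^{(j)}$, where $\eta^{(0)}=\A^{-1}f$ and $\eta^{(j+1)}=\A^{-1}\divv(b\eta^{(j)})$. Hence $\eta$ is the same for all $p$ to which the theorem applies. Likewise $e^{\lambda(t-t_0)}\eta_{\zeta_0}$ does not depend on $\lambda$, which enters $k_1$ only through $e^{-\lambda t}$. The recursion also shows that the values of $\eta_{\zeta_0}$ on $\{t<T\}$ involve only the values of $b$ on $\{t_0<t<T\}$.
\end{remark}

\begin{remark}[Admissible regularizations exist]\label{rem:regularization}
Suppose that $\beta_p(b)\beta_{p'}(b)<1$. Let $\rho_n$ be a smooth probability density supported in $B_{1/n}(0)$, and put
\[
 b_n(\zeta):=\int\rho_n(\xi)\,(\one_{B_n(0)}b)(\xi^{-1}\circ\zeta)\,d\xi .
\]
Then $b_n\in C_c^\infty$, and $b_n\to b$ in $L^q_{\rm loc}$ and, along a subsequence, almost everywhere. Split $b_n$ according to \eqref{eq:HK}. By left invariance and Minkowski's inequality, neither $\beta_p$ nor $\beta_{p'}$ increases. For $h\in\cS$,
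\[
 \norm{H_p(b_n)h-H_p(b)h}_p^p\le\int|b_n-b|\,|\A^{-1/(2p)}h|^p\to0,
\]
because $\A^{-1/(2p)}h\in\cS$ and $\sup_n\int_{B_R(0)}|b_n-b|$ grows at most polynomially in $R$. Density gives strong convergence. Next write $b_n^{1/p'}-b^{1/p'}=(1+|b_n|+|b|)^{1/p'}e_n$, so that $|e_n|\le2$ and $e_n\to0$ a.e. By \eqref{eq:G-dual}, and \eqref{eq:rellich} for the weight $1+|b_n|+|b|$, we have $\norm{G_p(b_n)h-G_p(b)h}_p\le C\norm{e_nh}_p\to0$ for every $h\in L^p$.
\end{remark}

\section{Proof of Theorem \ref{thm:backward}}

Write $u=\A^{-1/2-1/(2p)}h$ with $h\in L^p$. Then $b\cdot\nabla_vu=b^{1/p'}\cdot R_p(b)h$. Applying $\A^{-1/(2p')}$ turns the equation into the equivalent one
\[
 h+Q_p(b)R_p(b)h=\A^{-1/(2p')}f,
\]
which the Neumann series solves uniquely. If $p>Q-1$, then $p'<(Q-1)/(Q-2)$, and Corollary~\ref{cor:measures} at the exponent $p'$ gives $u\in C_\infty$. \qed

\section{Proof of Theorem \ref{thm:sde}}\label{sec:sde}

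We apply Theorem~\ref{thm:main} at the exponent $p'<(Q-1)/(Q-2)$, and now write $H=H_{p'}(b)$ and $G=G_{p'}(b)$. For any Borel set $E$,
\begin{equation}\label{eq:cut}
 H_{p'}(\one_Eb)=\one_EH,\qquad G_{p'}(\one_Eb)=G\one_E,\qquad\text{so}\qquad
 \vartheta_{p'}(\one_Eb)\le\vartheta_{p'}(b).
\end{equation}
By \eqref{eq:cut} and Remark~\ref{rem:exponent}, we may assume that $b=0$ for $t\notin[0,T]$. We continue every weak solution beyond $T$ with zero drift, and work on $[s,\infty)$.

\subsection{Occupation measures}
By \eqref{eq:representation} and Corollary~\ref{cor:measures},
\begin{equation}\label{eq:eta-bound}
 \norm{\eta_\zeta}_{p'}+\norm{\,|b|^{1/p'}\eta_\zeta}_{p'}\le C\qquad\text{for all }\zeta,
\end{equation}
and one constant serves for all the drifts $\one_Eb$. The same corollary shows that
\[
 U:=(\A^*)^{-(1-1/(2p'))}(I+H^*G^*)^{-1}(\A^*)^{-1/(2p')}
\]
is bounded from $L^p$ to $C_\infty(\R^{1+2d})$. If $\eta$ solves \eqref{eq:forward} with a finite measure $\nu$ as its source, then transposing \eqref{eq:representation} and using Fubini's theorem gives
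\begin{equation}\label{eq:transpose}
 \pair\eta\varphi=\int U\varphi\,d\nu,\qquad\varphi\in L^p .
\end{equation}

\begin{lemma}\label{lem:occupation}
Let a weak solution from $\zeta=(s,z)$ satisfy \eqref{eq:krylov2} with some constant. Then, for each bounded stopping time $\sigma\ge s$ and each Borel $\varphi\in L^p$,
\[
 \E\Bigl[\int_\sigma^\infty e^{-\lambda(t-\sigma)}\varphi(t,Z_t)\,dt\,\Big|\,\mathcal F_\sigma\Bigr]=U\varphi(\sigma,Z_\sigma).
\]
In particular, the discounted occupation measure of the solution has density $\eta_\zeta$.
\end{lemma}

\begin{proof}
Fix a bounded $\mathcal F_\sigma$-measurable $Y\ge0$. Define finite measures on $\R^{1+2d}$ by
\[
 \mu(\varphi):=\E\Bigl[Y\int_\sigma^\infty e^{-\lambda(t-\sigma)}\varphi(t,Z_t)\,dt\Bigr],\qquad
 \nu(\varphi):=\E[Y\varphi(\sigma,Z_\sigma)].
\]
For $\varphi\in\cS$, It\^o's formula gives $\mu(\A^*\varphi+b\cdot\nabla_v\varphi)=\nu(\varphi)$. That is, $\A\mu-\divv(b\mu)=\nu$ in $\cS'$. Taking $F=|b|^{-1/p}\one_{\{b\ne0\}}\varphi$ in \eqref{eq:krylov2}, we get $\mu(|b|^{1/p'}|\varphi|)\le C\norm\varphi_p$ for Borel $\varphi$. So the measure $|b|^{1/p'}\mu$ has a density $\psi\in L^{p'}$, and $b\mu=b^{1/p}\psi$. Consequently
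\[
 \mu=\A^{-1/(2p')}\bigl(\A^{-(1-1/(2p'))}\nu-G\psi\bigr)\in\W^{1/p',p'} .
\]
By Theorem~\ref{thm:main}(i), $\mu$ is the weak solution with source $\nu$. Now apply \eqref{eq:transpose}. The last assertion is the case $\sigma=s$, $Y=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sde} completed}\leavevmode

\smallskip
\noindent\emph{Step 1: Truncated drifts.}
Let $b_n:=\one_{E_n}b$, where $E_n:=B_n(0)\cap\{|b|\le n\}$. Denote by $\eta^n_\zeta$ and $U_n$ the corresponding objects. For every $\zeta=(s,z)\in\R^{1+2d}$, Girsanov's theorem gives a weak solution $\PP^n_\zeta$ with drift $b_n$. Its density with respect to the driftless law has moments of all orders.

Choose $\theta>1$ with $p/\theta>Q/2$. Then $k_1\in L^{(p/\theta)'}$ by Proposition~\ref{prop:kernels}, and $k_1(\zeta^{-1}\circ\cdot)$ is the discounted occupation density of the driftless law. Two applications of H\"older's inequality give, with constants depending on $n$ and $\zeta$,
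\[
 \E^n_\zeta\int_s^\infty|(b_nF)(t,Z_t)|\,dt
 \le C\Bigl(\int k_1(\zeta^{-1}\circ\xi)\,|(b_nF)(\xi)|^\theta d\xi\Bigr)^{1/\theta}
 \le C\norm{\,|b_n|^{1/p}F}_p .
\]
So Lemma~\ref{lem:occupation} applies to $b_n$ and $\PP^n_\zeta$.

\smallskip
\noindent\emph{Step 2: A moment bound uniform in $n$.}
Put $\varphi_n:=|b_n|^{1+\varepsilon}\in L^p$ and
\[
 \Lambda_n:=\sup_\zeta\E^n_\zeta\int_s^\infty e^{-\lambda(t-s)}\varphi_n(t,Z_t)\,dt=\norm{U_n\varphi_n}_\infty<\infty .
\]
Fix $\zeta=(s,x,v)$, and let $\tau\le s+1$ be the exit time of $(t,Z_t)$ from $B_1(\zeta)$. By H\"older's inequality, \eqref{eq:eps} and \eqref{eq:eta-bound},
\[
 \E^n_\zeta\int_s^\tau\varphi_n(t,Z_t)\,dt
 \le e^\lambda\int_{B_1(\zeta)}|b|^{1/p+\varepsilon}\,|b_n|^{1/p'}\eta^n_\zeta\le C_0,
\]
with $C_0$ independent of $n$ and $\zeta$. We have $\zeta^{-1}\circ(t,Z_t)=(t-s,\int_s^t(V_u-v)\,du,V_t-v)$. So an exit before time $s+1$ forces $\sup_{[s,\tau]}|V-v|>1/2$. For $0<\delta<1$, the inequalities of Markov, H\"older and Doob now give
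\[
 \PP^n_\zeta(\tau\le s+\delta)\le2\,\E^n_\zeta\sup_{s\le t\le\tau\wedge(s+\delta)}|V_t-v|
 \le2(C_0\delta^\varepsilon)^{1/(1+\varepsilon)}+C_d\,\delta^{1/2}.
\]
Fix $\delta$ so that the right side is at most $1/2$. Then $\E^n_\zeta e^{-\lambda(\tau-s)}\le\kappa:=(1+e^{-\lambda\delta})/2<1$. Split the integral defining $\Lambda_n$ at $\tau$, and use Lemma~\ref{lem:occupation} with $\sigma=\tau$. This yields $\Lambda_n\le C_0+\kappa\Lambda_n$, and hence
\begin{equation}\label{eq:uniform-moment}
 \E^n_\zeta\int_s^\infty|b_n(t,Z_t)|^{1+\varepsilon}dt\le\frac{e^{\lambda T}C_0}{1-\kappa},\qquad0\le s\le T .
\end{equation}

\smallskip
\noindent\emph{Step 3: Existence and the density.}
Fix $\zeta=(s,x,v)$ with $0\le s\le T$. By \eqref{eq:uniform-moment}, the H\"older seminorms of order $\varepsilon/(1+\varepsilon)$ of $t\mapsto\int_s^tb_n(u,Z_u)\,du$ have bounded expectations. So the laws $\PP^n_\zeta$ are tight. Let $\PP_\zeta$ be the limit of a subsequence.

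By \eqref{eq:cut}, the blocks of $b_n$ converge strongly to $H$ and $G$. The proof of convergence in Theorem~\ref{thm:main}(ii) did not use smoothness. Therefore $\eta^n_\zeta\to\eta_\zeta$ and $|b_n|^{1/p'}\eta^n_\zeta\to|b|^{1/p'}\eta_\zeta$ in $L^{p'}$. Multiplying the second limit by $b^{1/p}\in L^p_{\rm loc}$, we obtain
\begin{equation}\label{eq:L1loc}
 \eta^n_\zeta\to\eta_\zeta,\qquad b_n\eta^n_\zeta\to b\eta_\zeta\qquad\text{in }L^1_{\rm loc}.
\end{equation}
Testing against $C_c$ shows that the discounted occupation measure of $\PP_\zeta$ has density $\eta_\zeta$. Together with Remark~\ref{rem:exponent}, this is (iv). The bounds \eqref{eq:krylov1} and \eqref{eq:krylov2} follow from \eqref{eq:eta-bound} and H\"older's inequality. The bound \eqref{eq:moment} follows from \eqref{eq:uniform-moment} and Fatou's lemma for $|b_n|^{1+\varepsilon}\eta^n_\zeta$, along an a.e.\ convergent subsequence.

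It remains to see that $\PP_\zeta$ is a weak solution. Let $g\in C_c^\infty(\R^{2d})$ and $s\le u<t$, and let $Y$ be a bounded continuous function of the path up to time $u$. For a vector field $c$, put
\[
 M(c):=Y\Bigl(g(Z_t)-g(Z_u)-\int_u^t\bigl(V_r\cdot\nabla_xg+\Delta_vg-c(r,Z_r)\cdot\nabla_vg\bigr)(Z_r)\,dr\Bigr).
\]
We have $\E^n_\zeta M(b_n)=0$, and $\E^n_\zeta M(c)\to\E_\zeta M(c)$ for $c\in C_c$. With $K:=[u,t]\times\operatorname{supp}g$, \eqref{eq:L1loc} gives
\[
 |\E_\zeta M(b)|\le C\int_K|b-c|\eta_\zeta+C\lim_n\int_K|b_n-c|\eta^n_\zeta=2C\int_K|b-c|\eta_\zeta .
\]
Since $C_c$ is dense in $L^1(\eta_\zeta\,d\xi)$, we conclude that $\E_\zeta M(b)=0$. Thus $\PP_\zeta$ solves the martingale problem. Taking $g$ equal to $v_i$ or $v_iv_j$ on large balls shows that $V_t-v+\int_s^tb(r,Z_r)\,dr$ is a continuous local martingale with bracket $2(t-s)I$. By L\'evy's theorem, it is $\sqrt2$ times a Brownian motion. The relation $X_t=x+\int_s^tV_r\,dr$ defines a closed set of paths, so it passes to the limit. This proves (i).

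\smallskip
\noindent\emph{Step 4: Uniqueness and the strong Markov property.}
For $g\in C_c^\infty(\R^{2d})$, $t\in[0,T]$ and $\delta>0$, put $\varphi_{t,\delta}(r,z):=\delta^{-1}e^{\lambda r}\one_{[t,t+\delta]}(r)g(z)$. By Step 3 and \eqref{eq:transpose},
\begin{equation}\label{eq:time-average}
 e^{-\lambda u}\,U\varphi_{t,\delta}(u,z)=\frac1\delta\int_t^{t+\delta}P^{u,r}g(z)\,dr,\qquad0\le u\le t .
\end{equation}
By It\^o's formula and \eqref{eq:moment}, the right side differs from $P^{u,t}g(z)$ by at most $C_g(\delta+\delta^{\varepsilon/(1+\varepsilon)})$, uniformly in $u,t,z$.

Let $\mathbb Q$ be a weak solution from $(s,z)$ that satisfies \eqref{eq:krylov2}, and let $\sigma$ be a stopping time with values in $[s,t]$. Apply Lemma~\ref{lem:occupation} to $\varphi_{t,\delta}$, multiply by $e^{-\lambda\sigma}$, and let $\delta\downarrow0$. We get
\[
 \E^{\mathbb Q}[g(Z_t)\mid\mathcal F_\sigma]=P^{\sigma,t}g(Z_\sigma).
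\]
By iteration, this identity determines the finite-dimensional distributions of $\mathbb Q$. It holds in particular for $\mathbb Q=\PP_{s,z}$. This proves (iii), the strong Markov property, and the relation $P^{s,u}P^{u,t}=P^{s,t}$.

\smallskip
\noindent\emph{Step 5: The Feller property.}
The map $t\mapsto\varphi_{t,\delta}$ is continuous into $L^p$, and $U$ is bounded from $L^p$ to $C_\infty(\R^{1+2d})$. So the left side of \eqref{eq:time-average} is a continuous function of $(u,t)$ with values in $C_\infty(\R^{2d})$. The same is then true of its uniform limit $P^{u,t}g$. The operators $P^{u,t}$ are contractions in the supremum norm, so this extends to all $g\in C_\infty(\R^{2d})$. They are conservative because each $\PP_{u,z}$ is a probability measure on continuous paths. This completes the proof of (ii). \qed

\appendix

\section{Fractional powers on the Schwartz space}\label{app:powers}

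By \eqref{eq:semigroup}, $\mathsf P_\tau$ commutes with $\partial_t$ and $\nabla_x$, and $\nabla_v\mathsf P_\tau=\mathsf P_\tau(\nabla_v-\tau\nabla_x)$. If $\zeta_\tau$ denotes the random argument of $f$ in \eqref{eq:semigroup}, then, in Euclidean norms,
\[
 1+|\zeta|\le C(1+\tau)\Bigl(1+\sup_{u\le\tau}|W_u|\Bigr)(1+|\zeta_\tau|).
\]
Hence each Schwartz seminorm of $\mathsf P_\tau\varphi$ is at most a polynomial in $\tau$ times a finite sum of seminorms of $\varphi$. Because of the factor $e^{-\lambda\tau}$ in \eqref{eq:power}, $\A^{-a}$ is continuous on $\cS$ for every $a>0$.

The semigroup law and the Beta integral give $\A^{-a}\A^{-c}=\A^{-(a+c)}$. Integrating
\[
 -\partial_\tau(e^{-\lambda\tau}\mathsf P_\tau\varphi)=e^{-\lambda\tau}\mathsf P_\tau\A\varphi=\A e^{-\lambda\tau}\mathsf P_\tau\varphi
\]
over $\tau>0$ shows that $\A^{-1}$ is the inverse of $\A$ on $\cS$. So, for any integer $n>a$, the operator $\A^a:=\A^n\A^{-(n-a)}$ is a continuous inverse of $\A^{-a}$. Thus $\{\A^a\}_{a\in\R}$ is a group of automorphisms of $\cS$. The same holds for $\A^*$, and $\pair{\A^au}\varphi:=\pair u{(\A^*)^a\varphi}$ extends the group to $\cS'$. By Fubini's theorem, the extension of $\A^{-a}$ is given on $L^p$ and on finite measures by the kernel in \eqref{eq:power}.

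\end{document}
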